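\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\gen}{\mathbf{gen}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\subs}[1]{\par\medskip\refstepcounter{thm}\noindent{\bf \thethm. #1.}}

\begin{document}

\title[Genus of a division algebra]{A direct proof of the finiteness of the genus of a division algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The genus of a central division algebra $D$ over a field $K$ consists of the Brauer classes of the central division $K$-algebras whose maximal subfields are those of $D$. Chernousov, Rapinchuk and Rapinchuk showed that it is finite when $K$ is finitely generated and the degree of $D$ is prime to $\mathrm{char}\, K$. We give a short proof of this theorem, and of the underlying finiteness theorem for the unramified Brauer group, by one induction on the transcendence degree. It does not use the Mordell--Weil theorem, class groups of higher-dimensional schemes, or \'etale cohomology.
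\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $D$ be a central division algebra of degree $n$ over a field $K$. A central division $K$-algebra $D'$ {\it has the same maximal subfields} as $D$ if it is of degree $n$ and the degree $n$ extensions of $K$ that embed in $D'$ are exactly those that embed in $D$. The classes $[D'] \in \Br(K)$ of these algebras form the {\it genus} $\gen(D)$. Our purpose is to give a simpler proof of the following theorem of Chernousov, Rapinchuk and Rapinchuk \cite[Theorem 1]{CRR2}.

\medskip

\noindent {\bf Theorem 1.} {\it If $K$ is a finitely generated field and $n > 1$ is prime to $\mathrm{char}\, K$, then every central division $K$-algebra of degree $n$ has finite genus.}

\medskip

As in \cite{CRR1} and \cite{CRR2}, this is deduced from a statement about ramification. Consider a set $V$ of discrete valuations of $K$, with residue fields $K^{(v)}$, subject to two conditions:

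\smallskip

\noindent (A) each $a \in K^{\times}$ is a unit at all but finitely many $v \in V$;

\noindent (B) $n$ is invertible in $K^{(v)}$ for each $v \in V$.

\smallskip

\noindent By (B), each $v \in V$ has a residue map $\rho_v \colon {}_n\Br(K) \to H^1(K^{(v)} , \Z/n\Z)$ on the $n$-torsion of the Brauer group. The classes in its kernel are called {\it unramified} at $v$. We set
$$
{}_n\Br(K)_V = \bigcap_{v \in V} \ker \rho_v, \qquad
E(K)_V = \{ a \in K^{\times} \mid v(a) \in n\Z \text{ for all } v \in V \}/K^{\times n}.
$$

\medskip

\noindent {\bf Theorem 2.} {\it Let $K$ and $n$ be as in Theorem 1, and let $\Sigma \subset K^{\times}$ be a finite set. There is a set $V$ of discrete valuations of $K$, all vanishing on $\Sigma$, such that {\rm (A)} and {\rm (B)} hold and both $E(K)_V$ and ${}_n\Br(K)_V$ are finite.}

\medskip

This contains \cite[Theorem 2]{CRR2}. The finiteness of $E(K)_V$ is classical, but it is essential for us to prove the two assertions together.

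We are aware of three earlier proofs of Theorem 1, each resting on a deep finiteness theorem in higher dimension. The original one \cite{CRR2} uses the finite generation of the unit group \cite{Sa} and of the class group \cite{Kahn} of a normal finitely generated domain. The second, due to Colliot-Th\'el\`ene \cite[Appendix]{CRR2}, uses Deligne's finiteness theorem and Gabber's purity theorem. The third and simplest \cite[\S 2]{CRR3} bounds a relative Brauer group, again by means of \cite{Sa} and \cite{Kahn}. It does not yield Theorem 2, but it allows $\mathrm{char}\, K$ to divide $n$, a case not treated here. That proof is short once the finite generation of class groups is granted, and this is where its difficulty lies: the proof in \cite{Kahn} combines the Mordell--Weil and N\'eron--Severi theorems with those of Hironaka and de Jong. The argument below needs none of these results. Its only arithmetic input concerns number fields, and its only geometric input concerns curves.

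The idea is as follows. Write $K = k(C)$ for a curve $C$, and let $M$ be the finite group of functions on $C$, taken over the separable closure of $k$ and modulo $n$th powers, whose divisors are divisible by $n$ on a fixed affine open subset. Up to constants, an element of $E(K)_V$ is an element of $M$, and an element of ${}_n\Br(K)_V$ is a $1$-cocycle with values in $M$ (\S\ref{S:Curve}). This cocycle is trivial on inertia groups (\S\ref{S:Base}), so it is controlled by the group $E$ of a finite extension of $k$. Thus the {\it same} module $M$ reduces both assertions of Theorem 2 to fields of smaller transcendence degree (\S\ref{S:PfT2}), and no class group appears along the way. Theorem 1 is derived in \S\ref{S:PfT1}.

Several ingredients are borrowed. The passage from a Brauer class to an unramified class of degree one, the use of Gauss valuations, and the computation with a symbol $(\pi , f)$ are modelled on \cite[\S\S 3, 6, 7]{CRR2}. There they involve the cohomology and the reduction of the Jacobian, which we replace by $M$ and by the reduction of a single polynomial. Fibering by curves to prove finiteness is a familiar technique, cf. \cite{KL}. Lemma \ref{L:Genus} and its proof come from \cite[Lemma 3.1]{GaSa} and \cite[\S 2]{RR}.

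\subs{Notations and conventions}\label{SS:Not} The integer $n > 1$ is invertible in all fields considered. Discrete valuations have value group $\Z$ and satisfy $v(n) = 0$, so that (B) is automatic. Cochains are continuous, and $\partial$ is the coboundary.

A statement holds for {\it general} $v$ if there is a finite set $\Sigma \subset K^{\times}$ such that it holds for every discrete valuation $v$ of $K$ vanishing on $\Sigma$. For example, a nonzero element algebraic over $K$ is a unit at all extensions of a general $v$: take for $\Sigma$ the nonzero coefficients of its minimal polynomial. Adding the discriminant to $\Sigma$, we see that a general $v$ is unramified in a given finite separable extension.

\subs{Quoted results} We use four standard properties of residue maps. Here $v$ is a discrete valuation of $K$ and $\alpha \in {}_n\Br(K)$.

\begin{itemize}
\item[(R1)] Let $L/K$ be Galois, and let $w$ be an unramified extension of $v$ to $L$ with decomposition group $G_w$. If $\alpha$ is given by a $2$-cocycle $c$ with values in $L^{\times}$, then $\alpha$ is unramified at $v$ if and only if $w \circ c$ is trivial in $H^2(G_w , \Z)$ \cite[Ch. XII, \S 3]{Serre}.

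\item[(R2)] Let $w$ be a discrete valuation over $v$ of an extension $L/K$. If $\alpha$ is unramified at $v$, then $\alpha_L$ is unramified at $w$. The converse holds if $e(w \vert v) = 1$ and $K^{(v)}$ is algebraically closed in $L^{(w)}$ \cite[Theorem 10.4]{Salt}.

\item[(R3)] Let $\mu_n \subset K$, $v(\pi) = 1$ and $v(f) = 0$. The symbol algebra $(\pi , f)$ of degree $n$ is unramified at $v$ if and only if the residue of $f$ is an $n$th power \cite[Example 7.1.5]{GiSz}.

\item[(R4)] A central division algebra $\Delta$ of degree dividing $n$ over the completion $K_v$ has unramified class if and only if its ramification index $e(\Delta)$ is $1$ \cite[\S 3]{Wads}.
\end{itemize}

\noindent We also use the following classical theorems.

\begin{itemize}
\item[(C1)] (Tsen) The function field of a curve over an algebraically closed field has trivial Brauer group \cite[Theorem 6.2.8]{GiSz}.

\item[(C2)] For a smooth projective connected curve over a separably closed field, multiplication by $n$ on $\Pic^0$ is surjective with finite kernel. (It is an \'etale isogeny of the Jacobian \cite{Milne}.)

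\item[(C3)] (Bertini--Noether) For an absolutely irreducible polynomial over a field $k$, there is a finite subset of $k^{\times}$ such that at every valuation vanishing on this subset, the reduction of the polynomial is defined and absolutely irreducible \cite[Proposition 9.4.3]{FJ}.

\item[(C4)] In a number field $K$, rings of $S$-integers have finite class groups and finitely generated unit groups. Moreover, $\Br(K)$ embeds in the product of the groups $\Br(K_v)$ over all places, and each ${}_n\Br(K_v)$ is finite (Albert--Brauer--Hasse--Noether, \cite[\S 18.4]{Pierce}).
\end{itemize}

\section{Kummer cocycles for the Brauer group of a curve}\label{S:Curve}

Let $C$ be a smooth projective geometrically irreducible curve over a field $k$, and let $\bar{k}$ be a separable closure of $k$. Put
$$
K = k(C), \qquad \bar{K} = \bar{k}(C), \qquad \Gamma = \Ga(\bar{k}/k) = \Ga(\bar{K}/K).
$$
Fix a nonempty open subset $U \subset C$ whose complement contains a $\bar{k}$-point, and let $V_0$ be the set of valuations of $K$ given by the closed points of $U$. We write $\bar{C}$, $\bar{U}$ for the base changes to $\bar{k}$, and $\dv f \in \Div(\bar{U})$ for the divisor of $f \in \bar{K}^{\times}$ on $\bar{U}$. Consider the $\Gamma$-module
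$$
M = \{ f \in \bar{K}^{\times} \mid \dv f \in n\Div(\bar{U}) \}/\bar{K}^{\times n}.
$$

\begin{lemma}\label{L:M}
The group $M$ is finite, and $\Div(\bar{U}) = \dv(\bar{K}^{\times}) + n\Div(\bar{U})$.
\end{lemma}
\begin{proof}
Taking orders modulo $n$ at the points of $\bar{C} \setminus \bar{U}$ maps $M$ to a finite group. A function in the kernel has divisor $nZ$ on $\bar{C}$ for some divisor $Z$. Since constants are $n$th powers, sending it to the class of $Z$ embeds the kernel in ${}_n\Pic^0(\bar{C})$, which is finite by (C2). Next, every divisor on $\bar{U}$ extends to a divisor of degree zero on $\bar{C}$, so the second claim also follows from (C2).
\end{proof}

Let $\alpha \in {}_n\Br(K)$. By (C1), $\alpha_{\bar{K}}$ splits over a finite purely inseparable extension of $\bar{K}$. Its degree is prime to $n$, so $\alpha_{\bar{K}} = 0$. Hence $\alpha$ is the class of a $2$-cocycle $c$ on $\Gamma$ with values in $\bar{K}^{\times}$, and $c^n = \partial b$ for a $1$-cochain $b$. Then
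$$
\xi \colon \Gamma \to \bar{K}^{\times}/\bar{K}^{\times n}, \qquad \xi(\sigma) = b(\sigma)\bar{K}^{\times n},
$$
is a $1$-cocycle. Any $\xi$ obtained in this way will be called a {\it Kummer cocycle} of $\alpha$.

\begin{lemma}\label{L:Kummer}
{\rm (1)} Every $\alpha \in {}_n\Br(K)_{V_0}$ has a Kummer cocycle with values in $M$.

{\rm (2)} If $\alpha, \alpha' \in {}_n\Br(K)$ have a common Kummer cocycle, then $\alpha - \alpha'$ comes from ${}_n\Br(k)$.
\end{lemma}
\begin{proof}
(1): Choose a point $x \in \bar{U}$ above each closed point of $U$, and let $\Gamma_x$ be its stabilizer. Shapiro's lemma gives $H^i(\Gamma , \Div(\bar{U})) = \bigoplus_x H^i(\Gamma_x , \Z)$. This group is zero for $i = 1$. For $i = 2$, the components of the class of $\dv c$ vanish by (R1), so $\dv c = \partial d$ for a $1$-cochain $d$. Then $\dv b - nd$ is a $1$-cocycle, hence equals $\partial Z$ for some $Z \in \Div(\bar{U})$. Write $Z = \dv g + nZ'$ by Lemma \ref{L:M}. The cochain $b/\partial g$ still has coboundary $c^n$, and its divisor is $n(d + \partial Z')$.

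(2): Let $(c , b)$ and $(c' , b')$ give the same Kummer cocycle. Then $b = b'h^n$ for a $1$-cochain $h$. The cocycle $c/(c' \partial h)$ represents $\alpha - \alpha'$, and its values lie in $\mu_n \subset \bar{k}$.
\end{proof}

\section{Reduction at valuations of the field of constants}\label{S:Base}

We keep the notations of \S\ref{S:Curve}. Let $k'/k$ be a finite Galois extension containing $\mu_n$ such that all elements of $M$ are represented by functions in $k'(C)$. Then $\Gamma' = \Ga(\bar{k}/k')$ acts trivially on $M$. Let $L = \bar{K}(M^{1/n})$, a finite Galois extension of $\bar{K}$.

Choose $t \in K$ with $K/k(t)$ finite and separable. We can write $K = k(t , y)$ and $L = \bar{k}(t , z)$, where the minimal polynomials of $y$ and $z$ are monic polynomials $F \in k[t][Y]$ and $G \in \bar{k}[t][Z]$. The extensions $K/k$ and $L/\bar{k}$ are regular, so $F$ and $G$ are absolutely irreducible as polynomials in two variables.

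Call a discrete valuation $v$ of $k$ {\it good} if it is unramified in $k'$ and, at every extension $\bar{v}$ of $v$ to $\bar{k}$, the reductions of $F$ and $G$ are defined and absolutely irreducible. By (C3) and \ref{SS:Not}, a general $v$ is good. Recall that the {\it Gauss extension} of $v$ to $k(t)$ is given by $\sum a_it^i \mapsto \min v(a_i)$. It has the same value group as $v$, and its residue field is $k^{(v)}(t)$.

\begin{lemma}\label{L:Good}
Let $v$ be good, and let $\bar{v}$ extend $v$ to $\bar{k}$.

{\rm (1)} The Gauss extension of $v$ extends uniquely to a valuation $\tilde{v}$ of $K$. We have $e(\tilde{v} \vert v) = 1$, and $k^{(v)}$ is algebraically closed in $K^{(\tilde{v})}$.

{\rm (2)} The Gauss extension of $\bar{v}$ extends uniquely to a valuation $\bar{w}$ of $L$. If a $\bar{w}$-unit $f \in \bar{K}$ represents an element of $M$ and its residue is an $n$th power in the residue field of $\bar{K}$, then $f \in \bar{K}^{\times n}$.
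\end{lemma}
\begin{proof}
Since $F$ and $G$ are monic with irreducible reductions, in both cases the residue degree of any extension of the Gauss valuation equals the degree of the field extension. So the extension is unique and has ramification index $1$. The field $K^{(\tilde{v})}$ is the function field of the geometrically integral curve defined by the reduction of $F$, which proves (1).

For (2), write $f = u^n$ with $u \in L$. The residue of $u$ lies in the residue field of $\bar{K}$, because the latter contains $\mu_n$. By uniqueness, every $\tau \in \Ga(L/\bar{K})$ preserves $\bar{w}$, and therefore fixes the residue of $u$. Thus the $n$th root of unity $\tau(u)/u$ reduces to $1$, so it equals $1$. Hence $u \in \bar{K}$.
\end{proof}

Note that a given $h \in K^{\times}$ satisfies $\tilde{v}(h) = 0$ for general $v$. Indeed, the nonzero coefficients of its minimal polynomial over $k(t)$ are units for the Gauss extension of a general $v$.

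\begin{prop}\label{P:Inertia}
Let $v$ be good, and let $\alpha \in {}_n\Br(K)$ be unramified at $\tilde{v}$. If $\xi$ is a Kummer cocycle of $\alpha$ with values in $M$, then $\xi$ is trivial on the inertia group $I \subset \Gamma$ of every extension $\bar{v}$ of $v$.
\end{prop}
\begin{proof}
The fixed field $\ell$ of $I$ contains $k'$ and is henselian with separably closed residue field. A uniformizer $\pi$ of $v$ remains a uniformizer of $\ell$. By Lemma \ref{L:Good}(1) over $\ell$, it is also a uniformizer for the restriction $w$ of $\bar{w}$ to $\ell(C)$.

All units of $\ell$ are $n$th powers. By Kummer theory, the homomorphism $\xi \vert_I \colon I \to M$ therefore factors through the cyclic group $\Ga(\ell(\pi^{1/n})/\ell) = \langle s \rangle$ of order $n$. Represent $\xi(s)$ by $f \in k'(C)^{\times}$. Since $\pi$ is an $n$th power in $\bar{K}$, we may assume that $w(f) = 0$. For $0 \leqslant i , j < n$, put
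$$
b(s^i) = f^i, \qquad c(s^i , s^j) = f^{\lfloor (i+j)/n \rfloor}.
$$
Then $c$ is the standard cocycle of the symbol algebra $(\pi , f)$ over $\ell(C)$, and $c^n = \partial b$. So $\xi \vert_I$ is a Kummer cocycle of both $(\pi , f)$ and $\alpha_{\ell(C)}$. By Lemma \ref{L:Kummer}(2) over $\ell$, these classes differ by a class from ${}_n\Br(\ell)$, which is unramified because the residue field of $\ell$ is separably closed. By (R2), $(\pi , f)$ is unramified at $w$. Now (R3) shows that the residue of $f$ is an $n$th power, and Lemma \ref{L:Good}(2) gives $\xi(s) = 1$.
\end{proof}

\section{Proof of Theorem 2}\label{S:PfT2}

The following estimate, in the notations of \S\S\ref{S:Curve}--\ref{S:Base}, provides the inductive step.

\begin{prop}\label{P:Step}
Let $W$ be a set of good valuations of $k$, let $W'$ be the set of their extensions to $k'$, and put $V = V_0 \cup \{ \tilde{v} \mid v \in W \}$. If $M$ is generated by $r$ elements, then
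$$
\vert E(K)_V \vert \leqslant \vert M \vert \cdot \vert E(k)_W \vert, \qquad
\vert {}_n\Br(K)_V \vert \leqslant \vert M \vert^{[k' : k]} \cdot \vert E(k')_{W'} \vert^r \cdot \vert {}_n\Br(k)_W \vert.
$$
\end{prop}
\begin{proof}
Let $a \in K^{\times}$ represent an element of the kernel of the natural map $E(K)_V \to M$, so that $a = g^n$ with $g \in \bar{K}$. The cocycle $\partial g$ takes values in $\mu_n$, so Hilbert's Theorem 90 gives $\lambda \in \bar{k}^{\times}$ with $g/\lambda \in K$. Thus $a$ is congruent modulo $K^{\times n}$ to $\lambda^n \in K \cap \bar{k} = k$. Since $e(\tilde{v} \vert v) = 1$ for $v \in W$, the class of $\lambda^n$ lies in $E(k)_W$. This proves the first inequality.

For each $\alpha \in {}_n\Br(K)_V$, choose a Kummer cocycle $\xi_{\alpha}$ with values in $M$ (Lemma \ref{L:Kummer}(1)). Embed $M$ in $\mu_n^r$ as an abstract group. By Kummer theory, the homomorphism $\xi_{\alpha} \vert_{\Gamma'}$ then corresponds to $r$ elements of $k'^{\times}/k'^{\times n}$. By Proposition \ref{P:Inertia}, their $n$th roots generate an extension unramified at $W'$, so these elements lie in $E(k')_{W'}$. A $1$-cocycle on $\Gamma$ is determined by its values on $\Gamma'$ and on a set of coset representatives. Hence there are at most $\vert M \vert^{[k' : k]} \cdot \vert E(k')_{W'} \vert^r$ possibilities for $\xi_{\alpha}$.

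If $\xi_{\alpha} = \xi_{\alpha'}$, then $\alpha - \alpha'$ comes from some $\alpha_0 \in {}_n\Br(k)$ by Lemma \ref{L:Kummer}(2). By Lemma \ref{L:Good}(1) and (R2), $\alpha_0 \in {}_n\Br(k)_W$. This proves the second inequality.
\end{proof}

We now prove Theorem 2 by induction on the transcendence degree of $K$ over its prime field.

\subs{Transcendence degree zero} If $K$ is finite, take $V = \emptyset$. If $K$ is a number field, let $V$ consist of all finite places vanishing on $\Sigma \cup \{ n \}$, and let $S$ be the finite set of remaining places. There is an exact sequence
$$
1 \to \mathcal{O}_S^{\times}/\mathcal{O}_S^{\times n} \to E(K)_V \to \Pic(\mathcal{O}_S),
$$
whose last map sends $a$ to the $n$th root of the ideal $(a)$. An unramified Brauer class over a local field is trivial, so ${}_n\Br(K)_V$ embeds in $\prod_{v \in S} {}_n\Br(K_v)$. Both groups are therefore finite by (C4).

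\subs{The inductive step} Choose a subfield $k$, algebraically closed in $K$, over which $K$ has transcendence degree one. It is finitely generated.

We may replace $K$ by a finite purely inseparable extension. Indeed, the degree of such an extension is prime to $n$, so it induces injections on $K^{\times}/K^{\times n}$ and on ${}_n\Br(K)$. By (R2), a set of valuations that works for the extension restricts to one that works for $K$. Over the perfect closure of $k$, our function field has a smooth projective geometrically irreducible model, and this model is defined over a finite subextension. We may therefore assume that $K = k(C)$ as in \S\ref{S:Curve}.

Choose $U$ so that it contains no zeros or poles of the elements of $\Sigma$. This determines $M$, and we choose $k'$, $F$ and $G$ as in \S\ref{S:Base}. There is a finite set $\Sigma_1 \subset k^{\times}$ such that every $v$ vanishing on $\Sigma_1$ is good and has $\tilde{v}$ vanishing on $\Sigma$. Apply the induction hypothesis to $(k , \Sigma_1)$ and to $(k' , \Sigma_1)$. Let $W$ consist of the valuations obtained for $k$ together with those lying below the valuations obtained for $k'$. Then $W$ satisfies (A), its members vanish on $\Sigma_1$, and the groups $E(k)_W$, ${}_n\Br(k)_W$ and $E(k')_{W'}$ are finite.

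Put $V = V_0 \cup \{ \tilde{v} \mid v \in W \}$. Its members vanish on $\Sigma$. It satisfies (A), because each $h \in K^{\times}$ has finitely many zeros and poles, and $\tilde{v}(h) = 0$ for general $v$, hence for all but finitely many $v \in W$. Finally, $E(K)_V$ and ${}_n\Br(K)_V$ are finite by Lemma \ref{L:M} and Proposition \ref{P:Step}. \hfill $\Box$

\section{Proof of Theorem 1}\label{S:PfT1}

It remains to recall why the members of a genus ramify at the same places.

\begin{lemma}\label{L:Genus}
Let $D$ and $D'$ be central division $K$-algebras of degree $n$ with the same maximal subfields. If $[D]$ is unramified at a discrete valuation $v$, then so is $[D']$.
\end{lemma}
\begin{proof}
Write $D \otimes_K K_v = \mathrm{M}_m(\Delta)$ and $D' \otimes_K K_v = \mathrm{M}_{m'}(\Delta')$ with division algebras $\Delta$ and $\Delta'$. Let $P$ be a maximal subfield of $\Delta$. It is separable over $K_v$, as its degree divides $n$. Choose primitive elements $x_1, \ldots , x_m$ of $P/K_v$ with distinct minimal polynomials. The reduced characteristic polynomial of $\mathrm{diag}(x_1, \ldots , x_m)$ is their product, so it is separable and has a root in $P$. By Hensel's lemma, both properties survive a small change of the coefficients. Since $D$ is dense in $D \otimes_K K_v$, they hold for the reduced characteristic polynomial of some $x \in D$.

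As $D$ is a division algebra, this polynomial is a power of an irreducible one, hence is itself irreducible over $K$. So $K(x)$ is a maximal subfield of $D$ that embeds in $P$. It splits $D'$, and therefore $P$ splits $\Delta'$. Thus $\deg \Delta'$ divides $\deg \Delta$. By symmetry the degrees are equal, and so $P$ embeds in $\Delta'$. Taking $P$ to contain a uniformizer of $\Delta$, we get $e(\Delta) = e(P/K_v) \leqslant e(\Delta')$. By symmetry $e(\Delta) = e(\Delta')$, and (R4) completes the proof.
\end{proof}

\subs{Conclusion of the argument} Represent $[D]$ by a $2$-cocycle $c$ of a finite Galois extension of $K$. A general $v$ is unramified in this extension, and the values of $c$ are units above it. By (R1), there is thus a finite set $\Sigma \subset K^{\times}$ such that $[D]$ is unramified at every $v$ vanishing on $\Sigma$. Let $V$ be given by Theorem 2 for this $\Sigma$. By Lemma \ref{L:Genus}, $\gen(D)$ is contained in the finite group ${}_n\Br(K)_V$. \hfill $\Box$

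\subs{Remarks} (a) For Theorem 1, class field theory can be avoided too. The genus lies in $\Br(P/K)$ for any maximal subfield $P$ of $D$. So it suffices to run the induction with ${}_n\Br(K)_V \cap \Br(P/K)$ in place of ${}_n\Br(K)_V$, for an arbitrary finite separable extension $P/K$.

For a number field, we may assume that $P/K$ is Galois and unramified outside $S$, and that the ring $\mathcal{O}$ of $S$-integers of $P$ is principal. By (R1) and Shapiro's lemma, the group in question then lies in the image of the finite group $H^2(\Ga(P/K) , \mathcal{O}^{\times})$. In the inductive step, take a discrete valuation of $P$, trivial on $k$, whose residue field $k_1$ is finite and separable over $k$. The classes $\alpha_0$ in the proof of Proposition \ref{P:Step} are split by $P \subset k_1(\!(T)\!)$, hence by $k_1$. So only the finiteness of ${}_n\Br(k)_W \cap \Br(k_1/k)$ is needed.

(b) Let $k_0$ be a field such that $k_1^{\times}/k_1^{\times n}$ and ${}_n\Br(k_1)$ are finite for all finite extensions $k_1/k_0$, for example $\mathbb{C}$, $\mathbb{R}$ or $\mathbb{Q}_p$. Starting the induction at the finite extensions of $k_0$, with $V = \emptyset$, proves Theorems 1 and 2 for all finitely generated extensions of $k_0$. In this setting class groups need not be finitely generated. For finiteness results on unramified cohomology over such fields, see \cite{R}.

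\end{document}
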